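# LVMB manifolds and areas of discs: a short proof of the Cupit-Foutou–Zaffran theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** An LVMB manifold is biholomorphic to an LVM manifold if and only if its canonical foliation is transversely Kähler, and if and only if its defining simplices have a common interior point. Cupit-Foutou and Zaffran proved this under additional hypotheses, which Battisti and Ishida later removed. We give a short elementary proof of the general statement. The common interior point is written down directly, using the areas of coordinate discs. No convexity theorem, Morse theory, fan or algebraic geometry is needed.

## 1. The theorem

Let $m\ge1$ and $n\ge 2m$. Let $\ell_0,\dots,\ell_n$ be linear forms on $\mathbb C^m$, also regarded as points $(\operatorname{Re}\ell_i,\operatorname{Im}\ell_i)$ of $\mathbb R^{2m}$. Let $\mathcal E$ be a nonempty family of $(2m+1)$-element subsets of $\{0,\dots,n\}$. For $E\in\mathcal E$, let $P_E$ be the interior of the convex hull of $\{\ell_i:i\in E\}$. These data form an *LVMB datum* if:

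- **(sep)** $P_E\cap P_{E'}\neq\varnothing$ for all $E,E'\in\mathcal E$;
- **(comp)** for every $E\in\mathcal E$ and every $i$, there is $j\in E$ with $(E\setminus\{j\})\cup\{i\}\in\mathcal E$.

They form an *LVM datum* if moreover $\bigcap_E P_E\ne\varnothing$.

Let $V\subset\mathbb C^{n+1}$ be the set of points $x$ whose support $\{i:x_i\ne0\}$ contains a member of $\mathcal E$, and let $U$ be its image in $\mathbb P^n$. Bosio [Bo] showed that for an LVMB datum the action $z\cdot[x_i]=[e^{\ell_i(z)}x_i]$ of $\mathbb C^m$ on $U$ is free, proper and cocompact. The compact complex manifold $N=U/\mathbb C^m$ is called an *LVMB manifold*, and an *LVM manifold* if the datum is LVM. Write $q:V\to N$ for the quotient map.

The manifold $N$ has a canonical holomorphic foliation $\mathcal F$, recalled in §2. It is *transversely Kähler* if there is a smooth closed real $(1,1)$-form $\omega$ with kernel $T\mathcal F$ such that $\omega(\xi,J\xi)>0$ for $\xi\notin T\mathcal F$.

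Let $e_0,\dots,e_n$ be the standard basis of $\mathbb C^{n+1}$. A *coordinate disc* is a disc
$$\Delta_j(x,r)=\{x+\tau e_j:|\tau|\le r\}\subset V,\qquad\text{where }x\in V,\ x_j=0,\ r>0,$$
with its complex orientation.

**Theorem.** *For every LVMB datum the following are equivalent.*

- **(a)** *The datum is LVM.*
- **(b)** *$N$ is biholomorphic to some LVM manifold.*
- **(c)** *$\mathcal F$ is transversely Kähler.*
- **(d)** *There is a smooth closed real $2$-form $\omega$ on $N$ with $T\mathcal F\subset\ker\omega$ and $\int_\Delta q^*\omega>0$ for every coordinate disc $\Delta$.*

### Previous results

The implication (a)⇒(c) is due to Loeb and Nicolau [LN] and Meersseman [M].

The two principal geometric theorems of Cupit-Foutou and Zaffran [CZ] assume *condition (K)*: some real affine automorphism of $\mathbb R^{2m}$ sends all the $\ell_i$ into $\mathbb Z^{2m}$.

- Their Theorem 3.6 is (b)⇒(a), assuming also that the $\ell_i$ are distinct and that no index lies in every $E$. Its proof uses descriptions of the automorphisms and meromorphic functions of $N$.
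- Their Theorem 3.7 is (c)⇒(a). Its proof pushes local potentials down to a singular toric variety and applies theorems of Barlet, Grauert–Remmert, Varouchas and Namikawa.

Both proofs also use the projectivity criterion of Białynicki-Birula and Święcicka.

Battisti [Ba] showed that (a) is equivalent to the polytopality of an associated fan, and used this to prove (b)⇒(a) without (K).

Ishida [I] proved (c)⇒(a) without (K), as conjectured in [CZ]. His is the simplest earlier proof I know, and it is the one cited in the surveys [BZ, P]. He first proves a foliated Atiyah–Guillemin–Sternberg convexity theorem, using equivariant Darboux charts, Morse–Bott theory and an induction on the connectedness of level sets. He then shows that the moment image is a polytope normal to the fan. His result covers all compact complex manifolds with a maximal torus action, a larger class than the one considered here.

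Ishida and Kasuya [IK] showed that the canonical foliation is intrinsic, using maximal compact tori of the automorphism group.

### What is new

The equivalence of (a), (b) and (c) is thus known. The contribution here is the proof, chiefly §3. Like Ishida, we average the form and take a moment map, but we never determine its image. We evaluate one linear identity at finitely many points with coordinates $0$ and $1$.

This argument needs only the weaker hypothesis (d), which imposes no type condition and allows the form to degenerate. I have not found that statement in the literature.

The implications (a)⇒(b) and (c)⇒(d) are immediate. We prove (d)⇒(a) in §3, (a)⇒(c) in §4, and (b)⇒(c) in §5. Apart from Bosio's construction of $N$, these sections use only calculus, linear algebra and Liouville's theorem. The appendix, which the Theorem does not need, recovers the GIT theorems of [CZ] as well.

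## 2. The foliation

Put $k=2m+1$ and $v_i=(1,\operatorname{Re}\ell_i,\operatorname{Im}\ell_i)\in\mathbb R^k$. By (sep), $P_E\ne\varnothing$, so $(v_i)_{i\in E}$ is a basis of $\mathbb R^k$ for each $E\in\mathcal E$. Let $C_E$ be the open cone of vectors whose coordinates in this basis are all positive. It is the cone over $\{1\}\times P_E$. Thus (sep) says that any two of the $C_E$ meet, and (a) says that they all have a common point.

Let $\mathbb C^k$ act on $V$ by $w\cdot x=(e^{\langle v_i,w\rangle}x_i)_i$, where the pairing is bilinear. The tangent space to the orbit at $x$ is
$$L_x=\{(\langle v_i,w\rangle x_i)_i:w\in\mathbb C^k\}.$$
The fibres of the submersion $q$ are the orbits of the subspace
$$\mathfrak h=\{(a,z,\sqrt{-1}\,z):a\in\mathbb C,\ z\in\mathbb C^m\},$$
because $\langle v_i,(a,z,\sqrt{-1}\,z)\rangle=a+\ell_i(z)$. The leaves of $\mathcal F$ are by definition the images of the $\mathbb C^k$-orbits, so $L=(dq)^{-1}(T\mathcal F)$. Under (K), this is the foliation of [CZ]; see Proposition A.

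If the support of $x$ contains $E$, a vector of $L_x$ whose $E$-coordinates vanish has $w=0$. Hence
$$e_j\notin L_x\qquad\text{if the support of $x$ contains some $E\in\mathcal E$ with $j\notin E$.}\tag{1}$$
So coordinate discs are nowhere tangent to $L$. This proves **(c)⇒(d)**.

## 3. From areas to a common point: (d)⇒(a)

Let $\Omega$ be the average of $q^*\omega$ over the torus $T=(S^1)^{n+1}$. This torus preserves $L$ and permutes the coordinate discs. So $\Omega$ is closed and $T$-invariant, has $L$ in its kernel, and gives every coordinate disc positive area.

Let $\Theta_i(x)=\sqrt{-1}\,x_ie_i$ be the real vector field that rotates the $i$-th coordinate. By Cartan's formula, the $1$-form $\alpha_i=\Omega(\,\cdot\,,\Theta_i)$ is closed.

The set $V_+=V\cap\mathbb R_{\ge0}^{n+1}$ is convex, because the support of an interior point of a segment contains the supports of its ends. Hence $\alpha_i$ has a primitive on $V_+$, that is, a continuous function $\mu_i$ with $\mu_i(y)-\mu_i(x)=\int_{[x,y]}\alpha_i$.

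**Choice of constants.** Put $\mathbf 1_E=\sum_{i\in E}e_i\in V_+$. If $i$ lies in every $E$, choose the additive constant so large that $\mu_i(\mathbf 1_E)>0$ for all $E\in\mathcal E$.

Otherwise the face $V_+\cap\{x_i=0\}$ is nonempty and convex, and $\Theta_i$ vanishes on it. Choose the constant so that $\mu_i=0$ on this face. For $x$ in the face and $r>0$, polar coordinates and the invariance of $\Omega$ give
$$\mu_i(x+re_i)=\int_{[x,\,x+re_i]}\alpha_i=\frac1{2\pi}\int_{\Delta_i(x,r)}\Omega>0.\tag{2}$$
Every point with all coordinates positive has the form $x+re_i$. So for such an index $i$, continuity gives $\mu_i\ge0$ on $V_+$.

**The point.** For $s\in\mathbb R^k$, the field $\sum_i\langle v_i,s\rangle\Theta_i$ lies in $L\subset\ker\Omega$. Thus $\sum_i\langle v_i,s\rangle\alpha_i=0$ for every $s$, and the vector
$$c=\sum_{i=0}^n\mu_i(x)\,v_i=\sum_{i:\,x_i\neq0}\mu_i(x)\,v_i\tag{3}$$
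does not depend on $x\in V_+$.

**It lies in every $C_E$.** Fix $E\in\mathcal E$ and $i\in E$. Let $\chi:\mathbb R^k\to\mathbb R$ be the $i$-th coordinate in the basis $(v_j)_{j\in E}$. We must show that $\chi(c)>0$.

If $i$ lies in every member of $\mathcal E$, then (3) at $x=\mathbf 1_E$ gives $\chi(c)=\mu_i(\mathbf 1_E)>0$.

Otherwise choose $E'\in\mathcal E$ with $i\notin E'$. The form $\chi$ is positive on $C_E$, which meets $C_{E'}$. So $\chi(v_j)>0$ for some $j\in E'$. As $j\ne i$, this forces $j\notin E$. Now (3) at $x=\mathbf 1_E+e_j$ gives
$$\chi(c)=\mu_i(x)+\chi(v_j)\,\mu_j(x)>0,$$
because $\mu_i\ge0$, and $\mu_j(x)>0$ by (2). ∎

## 4. From a common point to a form: (a)⇒(c)

This implication is classical [LN, M]. For completeness we prove it with the usual potential for a Kähler quotient, the minimum of a Kempf–Ness function [KN].

Take $c\in\bigcap_EC_E$. For $x\in V$ and $s\in\mathbb R^k$, put
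$$f(x,s)=\sum_{i=0}^n|x_i|^2e^{\langle v_i,s\rangle}-\langle c,s\rangle .$$
Given $x$, choose $E$ in its support and write $c=\sum_{i\in E}c_iv_i$ with $c_i>0$. In the coordinates $t_i=\langle v_i,s\rangle$, $i\in E$, the function $f(x,\cdot)$ is $\sum_{i\in E}(|x_i|^2e^{t_i}-c_it_i)$ plus a nonnegative convex function. It therefore has positive definite Hessian and tends to $+\infty$ at infinity. Its unique critical point $s(x)$ is smooth in $x$, by the implicit function theorem.

Set $\varphi(x)=f(x,s(x))$. The definition of $f$ gives
$$s(w\cdot x)=s(x)-2\operatorname{Re}w,\qquad \varphi(w\cdot x)=\varphi(x)+2\langle c,\operatorname{Re}w\rangle .$$
So $\sqrt{-1}\,\partial\bar\partial\varphi$ is $\mathbb C^k$-invariant, and it suffices to compute it at points where $s(x)=0$.

Since $s(x)$ is critical, the functions $y_i=\partial\varphi/\partial\bar x_i$ satisfy
$$y_i=x_ie^{\langle v_i,s(x)\rangle},\qquad \sum_i\bar x_iy_i\,v_i=c$$
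on $V$. For $\xi\in\mathbb C^{n+1}$, apply $\partial_\xi=\sum_j\xi_j\,\partial/\partial x_j$ to both identities at a point where $s(x)=0$. With $\eta_i=\partial_\xi y_i$, we get
$$\eta_i=\xi_i+\langle v_i,\partial_\xi s\rangle x_i,\qquad \sum_i\bar x_i\eta_i\,v_i=0 .$$
These say that $\eta-\xi\in L_x$ and that $\eta\perp L_x$ for the standard Hermitian product. Hence the Levi form of $\varphi$ on $\xi$ is
$$\sum_i\eta_i\bar\xi_i=\|\eta\|^2=\operatorname{dist}(\xi,L_x)^2 .$$
Thus $\sqrt{-1}\,\partial\bar\partial\varphi$ is closed and semipositive, with kernel $L$. It is $\mathfrak h$-invariant and annihilates the tangent spaces to the fibres of $q$. So it descends to a transversely Kähler form on $N$. ∎

## 5. The foliation is intrinsic: (b)⇒(c)

Call a holomorphic vector field on $N$ *bounded* if the differentials of its complex flow $(g_t)_{t\in\mathbb C}$ are uniformly bounded in a Hermitian metric. Since $N$ is compact, the choice of metric does not matter.

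**Lemma.** *At every point, $T\mathcal F$ is spanned by the bounded holomorphic vector fields.*

The first use of Liouville's theorem below adapts an observation from [IK, §2].

*Proof.* For $a\in\mathbb C^{n+1}$, let $Z_a$ be the field on $N$ whose flow is induced by $x\mapsto(e^{ta_i}x_i)_i$. By definition, $T\mathcal F$ is spanned by the $Z_a$ with $a$ in
$$W=\{(\langle v_i,w\rangle)_i:w\in\mathbb C^k\}.$$
We show that these are exactly the bounded fields.

The real parts of the elements of $\mathfrak h$ fill $\mathbb R^k$, so $\mathbb C^k=\mathfrak h+\sqrt{-1}\,\mathbb R^k$. Hence each element of $\mathbb C^k$ acts on $N$ as an element of the compact torus $T$. So $Z_a$ is bounded for $a\in W$.

Conversely, let $Y$ be bounded, with flow $g_t$. For any holomorphic field $Z$ and any $p\in N$, the map $t\mapsto((g_t)_*Z)(p)\in T_pN$ is entire and bounded, hence constant. So $Y$ commutes with every $Z_a$, and is therefore invariant under $(\mathbb C^*)^{n+1}$. Choose $a$ so that $Y=Z_a$ at $q(1,\dots,1)$. Both fields are invariant and this point has a dense orbit, so $Y=Z_a$ everywhere.

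Fix $E\in\mathcal E$ and write $a=a'+b$, with $a'\in W$ and $b_i=0$ for $i\in E$. The field $Z_b=Y-Z_{a'}$ is bounded, being a difference of commuting bounded fields. Its flow fixes $q(\mathbf 1_E)$. For $j\notin E$, it multiplies the tangent vector $dq(e_j)$ at this point by $e^{tb_j}$, and that vector is nonzero by (1). Boundedness for all $t\in\mathbb C$ forces $b_j=0$. Thus $a\in W$. ∎

By the Lemma, any biholomorphism between LVMB manifolds preserves their canonical foliations. So (b) implies (c), by §4 applied to the LVM manifold. **This completes the proof of the Theorem.**

## Appendix. The GIT statements

We recover Theorem 2.1, Proposition 3.2(ii) and Theorem 3.1 of [CZ]. Except for the use of (d), the arguments are standard; compare [MV, CZ, BZ, P].

**Proposition A.** *Suppose an LVMB datum satisfies (K). Then $H=(\mathbb C^*)^{2m}$ has an effective linear algebraic action on $\mathbb P^n$ that is proper and cocompact on $U$, and $N=U/G$ for a closed cocompact subgroup $G\cong\mathbb C^m$ of $H$. The fibres of $N\to X=U/H$ are the leaves of $\mathcal F$. The toric variety $X$ is projective if and only if the datum is LVM.*

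*Proof.* By (K), the differences $\ell_i-\ell_0$ generate a lattice. Let $\beta_1,\dots,\beta_{2m}$ be a basis of it, and let $\lambda_i\in\mathbb Z^{2m}$ be the coordinate vector of $\ell_i-\ell_0$. Let $H$ act with weights $\lambda_i$. This action is effective, since $\lambda_0=0$ and the $\lambda_i$ generate $\mathbb Z^{2m}$. Composing it with $\rho(z)=(e^{\beta_\nu(z)})_\nu$ gives the original $\mathbb C^m$-action.

The map $z\mapsto(\operatorname{Re}\beta_\nu(z))_\nu$ is a real linear isomorphism. So $\rho$ is injective, and $H=G\times(S^1)^{2m}$ as a real Lie group, where $G=\rho(\mathbb C^m)$. Thus $G$ is closed and cocompact, and properness and cocompactness of the action pass from $G$ to $H$. A linear automorphism of $\mathbb R^k$ sends each $v_i$ to $(1,\lambda_i)$, so the $H$-orbits lift to the $\mathbb C^k$-orbits in $V$. This identifies the fibres with the leaves.

If $X$ is projective, pull a Fubini–Study form back to $N$. Each coordinate disc maps nonconstantly to $X$, since the support is not constant on it. So it has positive area. Hence (d) holds, and so does (a).

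Conversely, assume (a). Choose a rational point $p$ interior to all the simplices $\operatorname{conv}(\lambda_i:i\in E)$. Linearize a power of $\mathcal O(1)$ so as to shift the weights by $-p$. By the Hilbert–Mumford criterion for tori [D, Ch. 9], $[x]$ is stable exactly when $p$ is interior to $\operatorname{conv}(\lambda_i:x_i\neq0)$. So $U$ consists of stable points, and $X$ is a nonempty open subset of the irreducible projective GIT quotient. Being compact, it is the whole quotient. ∎

Condition (sep) is open and (comp) does not involve the $\ell_i$. So every LVMB datum is an arbitrarily small perturbation of a rational one, to which Proposition A applies.

**Proposition B.** *Every complete simplicial toric variety occurs as such an $X$.*

*Proof.* Let its fan lie in $\mathbb R^d$. Extend the list of primitive ray generators to a list $u_0,\dots,u_n$ that generates $\mathbb Z^d$, sums to zero, and has $n-d=2m>0$. Repetitions and zero vectors are allowed.

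The integer relations among the $u_i$ have a basis beginning with $(1,\dots,1)$. Write this basis as the rows of a matrix. The columns $v_i=(1,\ell_i)$ define points $\ell_i\in\mathbb Z^{2m}$. By duality, the integer relations among the $v_i$ are exactly the vectors $(h(u_i))_i$ with $h\in(\mathbb Z^d)^*$.

For each maximal cone $\sigma$, let $E_\sigma$ be the complement of the set of indices of its ray generators. Condition (comp) holds because each facet of $\sigma$ lies in a second maximal cone. The vectors $(v_i)_{i\in E_\sigma}$ form a basis, because a nonzero linear form vanishing on them would give a nontrivial relation among the generators of $\sigma$.

For (sep), take maximal cones $\sigma,\sigma'$. By the separation lemma [F, §1.2], some $h$ vanishes on their common generators, is positive on the other generators of $\sigma$, and is negative on the other generators of $\sigma'$. Since $\sum_ih(u_i)v_i=0$, we have
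$$\sum_i\max(h(u_i),0)\,v_i=\sum_i\max(-h(u_i),0)\,v_i .$$
Adding $\sum_{i\in E_\sigma\cap E_{\sigma'}}v_i$ to both sides gives a point of $C_{E_{\sigma'}}\cap C_{E_\sigma}$.

Finally, the $\mathbb C^k$-invariant Laurent monomials are the $\prod_ix_i^{h(u_i)}$. Such a monomial is regular on $\{x:x_i\ne0\text{ for }i\in E_\sigma\}$ exactly when $h\ge0$ on $\sigma$. So $X$ is glued from the charts $\operatorname{Spec}\mathbb C[\sigma^\vee\cap(\mathbb Z^d)^*]$, and is the given toric variety. ∎
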